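\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\vskip0.8cm\begin{center}{\bf #1}\end{center}}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\begin{center}
\large {\bf Twisting Magnetic Fields and the Seasonal Oscillation
of the Solar Neutrino Flux with Three Massive Neutrinos}
\end{center}

\begin{abstract}
A seasonal oscillation of the solar neutrino flux, caused by oppositely
twisted magnetic fields in the two hemispheres of the sun, was proposed in
1992--93 for massless neutrinos and one model of the field. We derive it for
three neutrinos with the measured masses and mixing, and for an arbitrary
smooth field in the convective zone. The evolution is reduced, with explicit
error bounds, to one two-state problem for each mass eigenstate. For Majorana
neutrinos the transition is driven by a diagonal magnetic moment induced by
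matter. This contribution is absent from the standard formula for the solar
$\bar\nu_e$ flux, which involves only the field in the core. At equal field
strength and $E=10$ MeV it is about three to ten times larger than that
formula, even without twist. We then prove an exact identity for the
September--March difference. It shows that, for moderate fields and twist
angles, the sign of the difference is fixed by the handedness of the twist,
whatever the field profile. We also prove a sharp inequality which turns a
measured seasonal ratio into a lower bound on the twist angle.
\end{abstract}

\sect{1. INTRODUCTION}

The solar neutrino deficit is now understood as flavor conversion in matter
[1], with a large mixing angle and
$\Delta m_{21}^2\simeq7.5\times10^{-5}\,{\rm eV}^2$ [2]. Spin precession due
to a magnetic moment [3,4] remains possible as a correction, and is looked
for in two ways: (1) through solar antineutrinos, for which KamLAND gives
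$P(\nu_e\to\bar\nu_e)<3.5\times10^{-5}$ above 8.3 MeV [5], and (2) through
time variations of the flux, which Super-Kamiokande has followed for 22
years [6]. Either signal would also carry information on the magnetic field
inside the sun.

Fields whose direction turns along the neutrino path were first considered
in ref.~[7], and Smirnov [8] showed that the rate of turning adds to the
matter potential. Kubota, Kurimoto and Takasugi (KKT), initially with Ogura
[9], noticed that the toroidal field of the convective zone should be twisted
oppositely in the two hemispheres. Since we see the core through the northern
hemisphere in September and through the southern one in March, they predicted
a seasonal oscillation and proposed it as a probe of the twist. Their
evidence was a numerical solution for the pair $(\nu_e,\bar\nu_\mu)$, with
$\Delta m^2=0$, in a torus model of the field. That calculation no longer
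applies as it stands. At 10 MeV the neglected term $\Delta m^2_{21}/2E$ is
300 times the largest matter potential in the convective zone.

Later analytic work has assigned no role to a smooth field in this zone.
Extending ref.~[10] to three flavors, Akhmedov and Mart\'{\i}nez-Mirav\'e
[11] obtained, for slowly twisting fields and $E\gtrsim8$ MeV,
\begin{equation}
P(\nu_e\to\bar\nu_e)\simeq1.1\times10^{-10}
\left(\frac{\mu_{12}B(r_0)}{10^{-11}\mu_B\,{\rm kG}}\right)^2 ,
\label{core}
\end{equation}
where $B(r_0)$ is the field at the production point. They also gave a
stationary-phase estimate for fast twist, with a warning about its accuracy.
The recent analysis of Bakhti {\it et al.} [12] finds no level crossing for
Majorana neutrinos and adopts eq.~(\ref{core}), and Joshi and Jain [13]
conclude that the convective field does not affect the transitions. The
convective zone has been studied mainly for its small-scale random fields
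[14,15], although ref.~[14] also quotes a bound for one regular profile.

Our purpose is to show that the effect proposed by KKT survives in a
different channel, and to free it from models of the field. Each mass
eigenstate turns into its own right-handed partner, so that $\Delta m^2$
drops out of the level splitting. For Majorana neutrinos this gives the
amplitude (\ref{fourier}), which is of the same order in $1/\Delta m^2$ as
the one behind eq.~(\ref{core}) and has a larger coefficient. For the
seasonal difference we obtain an exact identity (\ref{identity}), a sign rule
(\ref{sign}) and a sharp bound (\ref{sharp}), none of which assumes a shape
for the field.

Some of the ingredients are known. Friedland [15] observed, for two flavors,
that matter couples a neutrino eigenstate to the corresponding antineutrino
eigenstate. He examined this for untwisted fields in the radiative zone, and
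found that the conversion is largely undone adiabatically. Akhmedov, Petcov
and Smirnov [16] found a second-order $\nu_e$--$\bar\nu_e$ mixing which twist
can make resonant. The separate precession of Dirac mass eigenstates is
familiar for galactic fields (see, {\it e.g.}, ref.~[17]). The changes of
variables and the averaging estimate used below are of a standard kind [18].
We add the closed amplitude for the convective zone, the control of its
error, and the statements on the asymmetry. The variation discussed by Okun,
Voloshin and Vysotsky [3], due to the equatorial gap in the field, is even in
latitude and cancels in the September--March difference.

In sec.~2 we set up the evolution equation and reduce it for Dirac neutrinos.
The Majorana case is treated in sec.~3. The north-south asymmetry is analyzed
in sec.~4, and solar numbers are inserted in sec.~5. Sec.~6 contains a
summary and the prospects for observation.

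\sect{2. EVOLUTION EQUATION AND MASS EIGENSTATES}

Let the neutrino move along the $z$-axis, and write the transverse field as
$b=B_x+iB_y=Be^{i\phi}$. In the mass basis, the three left-handed amplitudes
$\psi$ and the three right-handed amplitudes $\chi$ obey [4,11,12]
\begin{equation}
i\frac{d}{dz}\begin{pmatrix}\psi\\ \chi\end{pmatrix}
=\begin{pmatrix}D+W& bM\\ b^*M^\dagger& D+\bar W\end{pmatrix}
\begin{pmatrix}\psi\\ \chi\end{pmatrix}.
\label{full}
\end{equation}
Here $D$ is diagonal with entries $D_i=m_i^2/2E$, and $\Delta=D_2-D_1$ is its
smallest gap. The matrix of magnetic moments is $M$, and $\mu_{ij}=|M_{ij}|$.
For Dirac neutrinos $\bar W=0$ and $M$ is arbitrary. For Majorana neutrinos
$\bar W=-W^T$ and $M^T=-M$. The matter term is
\begin{equation}
W=V(z)\,w,\qquad V=\sqrt2G_FN_e,\qquad
w_{ij}=U_{ei}^*U_{ej}-\tfrac12r_n\delta_{ij},
\end{equation}
where $U$ is the mixing matrix and $r_n=N_n/N_e<1$.

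We assume that the field is confined to a segment $z_0\le z\le z_1$ of the
convective zone. There $r_n$ is constant, because the fluid is well mixed,
and $V$ decreases outward from $V_b=V(z_0)$. By a smooth field we mean that
$b$ is continuous, vanishes at both ends, and has a derivative of bounded
variation. The column depth will be measured by
\begin{equation}
t(z)=\int_{z_0}^zV\,dz,\qquad T=t(z_1).
\end{equation}
The initial state is $\chi=0$, $\psi=\psi_0$ with $|\psi_0|=1$, and
$\|\cdot\|$ denotes the operator norm. We shall often use a consequence of
unitarity: if $iu'=Hu+F$ with hermitian $H$, then $u$ differs by at most
$\int|F|dz$ from the solution with $F=0$ and the same initial value.

Let us first estimate the effect of terms which connect different masses.
Consider a Hamiltonian $D+X(z)$. Let $X_d$ be the part of $X$ which connects
equal masses, and let $G$ and $G_d$ be the propagators of $D+X$ and $D+X_d$.
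Define $Y_{ab}=X_{ab}/(D_b-D_a)$ for $D_a\ne D_b$, and $Y_{ab}=0$ otherwise,
so that $YD-DY=X-X_d$. Then
\[
\Big(i\frac d{dz}-D-X\Big)(1+Y)G_d=(iY'+YX_d-XY)G_d ,
\]
and therefore
\begin{equation}
\|G(z,y)-G_d(z,y)\|\le\|Y(y)\|+\|Y(z)\|+\int_y^z\|iY'+YX_d-XY\|\,dz .
\label{aver}
\end{equation}

We apply this to $X=W+B^2Q$, where $Q$ is a constant real diagonal matrix
which will be needed in sec.~3. Now $Y=VY_0$ with $Y_0$ constant. As $V$ is
monotonic, the two end terms and the $Y'$ term add up to at most
$2V_b\|Y_0\|$. After subtraction of the same multiple of unity, $w$ and $w_d$
have norms at most $1/2$, so that $\|Y_0w_d-wY_0\|\le\|Y_0\|$. With
$q=\|Q\|\int B^2dz$ we obtain, on every subinterval,
\begin{equation}
\|G-G_d\|\le\epsilon\equiv
V_b\,(2+T+2q)\sum_{i<j}\frac{|U_{ei}U_{ej}|}{|D_i-D_j|}.
\label{eps}
\end{equation}
The same bound holds with $-W^T$ in place of $W$. We shall find
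$\epsilon\simeq0.01$ at 10 MeV.

For the magnetic term we introduce
\begin{equation}
N_{ij}=\frac{(M^\dagger)_{ij}}{D_j-D_i}\quad(i\ne j),\qquad N_{ii}=0,
\qquad \beta=\|N\|\max B .
\label{N}
\end{equation}
The Dirac case, in which we set $Q=0$, now takes two steps. We first replace
$W$ by $W_d$. In the interaction picture with respect to the field-free
Hamiltonian, this changes the coupling by at most $\epsilon B\|M\|$, while
the free propagator of $\chi$ is unchanged. Hence $\chi(z_1)$ changes by at
most $\epsilon m$, where $m=\|M\|\int B\,dz$. We next drop the off-diagonal
part of $M$. For this we use eq.~(\ref{aver}) for all six components, where
$Y$ has the off-diagonal blocks $-bN^\dagger$ and $b^*N$, and
$\|X\|,\|X_d\|\le V+B\|M\|$. The total change of $\chi(z_1)$ is at most
\begin{equation}
{\cal E}_D=\epsilon m+\|N\|\int|b'|\,dz+2\beta(T+m).
\label{ED}
\end{equation}

What remains is, up to irrelevant phases, one equation for each mass,
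\begin{equation}
i\frac d{dz}\begin{pmatrix}\psi_i\\ \chi_i\end{pmatrix}
=\begin{pmatrix}\kappa_iV/2&\mu_iBe^{i\phi}\\
\mu_iBe^{-i\phi}&-\kappa_iV/2\end{pmatrix}
\begin{pmatrix}\psi_i\\ \chi_i\end{pmatrix},
\label{two}
\end{equation}
with
\begin{equation}
\kappa_i=|U_{ei}|^2-\tfrac12r_n,\qquad \mu_i=\mu_{ii}\qquad\mbox{(Dirac)}.
\label{dirac}
\end{equation}
Eq.~(\ref{two}) has the form used by KKT, but it holds here because the mass
splittings are large.

It is convenient to put $s=\kappa_it$, $g=\mu_iB$, $a_L=e^{is/2}\psi_i$ and
$a_R=e^{-is/2}\chi_i$. Eq.~(\ref{two}) becomes
\begin{equation}
ia_L'=ge^{i\theta}a_R,\qquad ia_R'=ge^{-i\theta}a_L,\qquad\theta=s+\phi .
\label{int}
\end{equation}
Start from $(a_L,a_R)=(1,0)$ and let $\tau(z)=\int_{z_0}^zg\,dz$. Successive
integration gives $|a_R|\le\tau(z)$ and $|1-a_L|\le\tau(z)^2/2$. The flip
probability $P=|a_R(z_1)|^2$ therefore satisfies
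\begin{equation}
\big|\sqrt P-|A|\big|\le\frac{\tau^3}6,\qquad
A=\int_{z_0}^{z_1}g\,e^{i(s+\phi)}dz,\qquad\tau=\tau(z_1).
\label{born}
\end{equation}

\sect{3. MATTER-INDUCED MAGNETIC MOMENT\\ OF MAJORANA NEUTRINOS}

For Majorana neutrinos $M_{ii}=0$, and we have to go one order further in
$1/\Delta$. The matrix $N$ of eq.~(\ref{N}) is now symmetric and satisfies
$ND-DN=M^\dagger$. The direct magnetic coupling can thus be removed
completely by passing to
\begin{equation}
\xi=\psi+bN^\dagger\chi,\qquad\eta=\chi-b^*N\psi ,
\end{equation}
which coincide with $\psi$ and $\chi$ at $z_0$ and $z_1$. Substitution in
eq.~(\ref{full}) gives, without approximation,
\begin{align}
i\xi'&=(D+W)\xi-C^\dagger\chi+B^2N^\dagger M^\dagger\psi,\nonumber\\
i\eta'&=(D-W^T)\eta-C\psi-B^2NM\chi,
\label{exact}
\end{align}
where
\begin{equation}
C=b^*(W^TN+NW)+ib^{*\prime}N .
\end{equation}

Let us write $N^\dagger M^\dagger=Q+K$, where $Q$ is the diagonal part, with
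real entries $Q_i=\sum_{j\ne i}\mu_{ij}^2/(D_i-D_j)$. The remainder $K$
vanishes if only one of the three transition moments is present. The
symmetries of $N$ and $M$ imply $-NM=(N^\dagger M^\dagger)^*=Q+K^*$. The
second-order level shift is thus the same for $\nu_i$ and $\bar\nu_i$, and
eq.~(\ref{exact}) takes the form
\begin{align}
i\xi'&=(D+W+B^2Q)\xi-(C^\dagger+B^2bQN^\dagger)\chi+B^2K\psi,\label{xi}\\
i\eta'&=(D-W^T+B^2Q)\eta-(C-B^2b^*QN)\psi+B^2K^*\chi.\label{eta}
\end{align}
We denote by $G$ and $\bar G$ the propagators of the hermitian matrices which
multiply $\xi$ and $\eta$, and put
\begin{equation}
\gamma=\int\|C\|dz,\qquad k=\|K\|\int B^2dz,\qquad
\Gamma=\beta+\gamma+\beta q .
\end{equation}
These quantities are of order $1/\Delta$, and we assume $k<1$.

Since $|\psi|\le1$, eq.~(\ref{eta}) gives
$|\eta|\le\gamma+\beta q+k\max|\chi|$. Together with
$|\chi|\le|\eta|+\beta$, this yields $|\chi|\le\chi_m\equiv\Gamma/(1-k)$.
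Eq.~(\ref{xi}) and $|\psi-\xi|\le\beta\chi_m$ then give
$|\psi-G\psi_0|\le\Gamma\chi_m+k$. Returning with this to eq.~(\ref{eta}), we
find
\[
\Big|\chi(z_1)-i\int\bar G(z_1,z)\,C(z)\,G(z,z_0)\psi_0\,dz\Big|
\le\gamma(\Gamma\chi_m+k)+\beta q+k\chi_m .
\]
By eq.~(\ref{eps}), the two propagators may be replaced by diagonal ones at a
further cost $2\epsilon\gamma$. Hence, with $J=i\int\bar G_dCG_d\,dz$,
\begin{equation}
|\chi(z_1)-J\psi_0|\le{\cal E}_M\equiv
2\epsilon\gamma+\beta q+k(\gamma+\chi_m)+\gamma\Gamma\chi_m .
\label{EM}
\end{equation}

Up to a constant phase, the elements of $J$ are
\[
J_{ij}=\int C_{ij}\,e^{i(D_i-D_j)z+i\vartheta_{ij}}dz,\qquad
\vartheta_{ij}'=-V(w_{ii}+w_{jj})+B^2(Q_i-Q_j).
\]
For $i\ne j$ an integration by parts gives
\begin{equation}
|J_{ij}|\le\frac{{\rm Var}\,C_{ij}+\gamma\max|\vartheta'_{ij}|}{|D_i-D_j|},
\label{off}
\end{equation}
where the total variation includes the jumps at the ends. Both
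(\ref{EM}) and (\ref{off}) are of order $1/\Delta^2$.

For $i=j$ there is no rapid phase, and $C_{ii}=2b^*V\sum_jN_{ij}w_{ji}$ is of
order $1/\Delta$. We conclude that {\it the amplitude for
$\nu_i\to\bar\nu_i$ equals in modulus, within the error ${\cal E}_M$, the
integral $A$ of eq.~(\ref{born}) with}
\begin{equation}
\kappa_i=2|U_{ei}|^2-r_n,\qquad
\mu_i(z)=4EV(z)\,\Big|\sum_{j\ne i}
\frac{U_{ei}^*U_{ej}M_{ji}}{m_i^2-m_j^2}\Big|\qquad\mbox{(Majorana)}.
\label{majorana}
\end{equation}
Thus eq.~(\ref{two}) covers this case too, with a diagonal moment
proportional to the density. For two flavors $\mu_i$ is the low-density limit
of the coupling found in ref.~[15].

In $\mu_1$ and $\mu_2$ the coefficients of $\mu_{13}$ and $\mu_{23}$ are
below one percent of that of $\mu_{12}$. Keeping only $\mu_{12}$, as in
eq.~(\ref{core}), and using $V\,dz=dt$, we arrive at
\begin{equation}
A_i=2|U_{e1}U_{e2}|\,\frac{\mu_{12}}{\Delta}
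\int_0^T(B_x+iB_y)\,e^{i\kappa_it}\,dt\qquad(i=1,2).
\label{fourier}
\end{equation}
The amplitude is a Fourier component of the field with respect to column
depth. Although $\mu_i/\mu_{12}$ is as small as $V/\Delta$, it acts
coherently over a distance of order $1/V$. The result is of order
$\mu_{12}B/\Delta$, like the contribution of the production point.

One can now see why eq.~(\ref{core}) lacks this term. In refs.~[11,13] the
analytic treatment drops the electron antineutrino amplitude inside the sun.
The remaining antineutrino level then lies between $D_1$ and $D_2$ at low
density, and the near degeneracy of $\nu_i$ and $\bar\nu_i$ is lost.
Ref.~[12] notes the degeneracy, but sets it aside because the coupling
vanishes in vacuum. The splitting $\kappa_iV$, however, vanishes at the same
rate as the coupling.

\sect{4. NORTH-SOUTH ASYMMETRY\\ FOR AN ARBITRARY FIELD PROFILE}

We suppose, as KKT did, that the fields in the two hemispheres are mirror
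images, up to an overall sign. With the $x$-axis in the toroidal direction
this means $b_{\rm south}=\pm b_{\rm north}^*$. The two seasons then have the
same $g(z)$ and $s(z)$, and the phases in eq.~(\ref{int}) are
$\theta_\pm=s\pm\phi$. We label probabilities and amplitudes accordingly. Let
$S=\kappa_iT$ be the total matter phase, which is positive for $i=1,2$, and
let $\Phi$ be the length of the interval over which $\phi$ ranges.

Put $h=|a_L|^2-|a_R|^2$ and $p=-ia_R^*a_L$. Eq.~(\ref{int}) gives
\begin{equation}
h'=-4g\,{\rm Re}(e^{-i\theta}p),\qquad p'=ge^{i\theta}h .
\label{bloch}
\end{equation}
Let $h(z,x)$ be the solution for a neutrino which is purely left-handed at
$x$. Eliminating $p$, we have
\begin{equation}
\partial_zh(z,x)=-4g(z)\int_x^zg(y)\cos[\theta(z)-\theta(y)]\,h(y,x)\,dy,
\qquad h(x,x)=1 .
\label{volterra}
\end{equation}
The difference $d(z)=h_+(z,z_0)-h_-(z,z_0)$ vanishes at $z_0$ and obeys
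\[
d'(z)=-4g(z)\int_{z_0}^zg(y)\cos[\theta_-(z)-\theta_-(y)]\,d(y)\,dy+f(z),
\]
where
\[
f(z)=8g(z)\int_{z_0}^zg(y)\sin[s(z)-s(y)]\sin[\phi(z)-\phi(y)]\,
h_+(y,z_0)\,dy .
\]
This linear Volterra equation has a unique solution. By eq.~(\ref{volterra})
and an exchange of the order of integration, the solution is
$d(z)=\int_{z_0}^zh_-(z,x)f(x)\,dx$. Since $d(z_1)=2(P_--P_+)$, we obtain
\begin{align}
P_--P_+=4\iint_{y<x}&g(x)g(y)\sin[s(x)-s(y)]\sin[\phi(x)-\phi(y)]\nonumber\\
&\times h_-(z_1,x)\,h_+(y,z_0)\,dy\,dx .
\label{identity}
\end{align}
This identity holds for eq.~(\ref{two}) to all orders in the field. With the
two factors $h$ replaced by unity, its right-hand side is
\begin{equation}
I=|A_-|^2-|A_+|^2 .
\end{equation}

Let us use it to fix the sign of the asymmetry. As $|p|=\sqrt{1-h^2}/2$,
eq.~(\ref{bloch}) shows that $\arccos h$ changes at a rate of at most $2g$.
(This is the known limit on what twist can achieve; see ref.~[19].) Let
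$\tau_a$ and $\tau_b$ be the integrals of $g$ over $(z_0,y)$ and $(x,z_1)$.
For $\tau\le\pi/4$ we have
\[
1\ge h_-(z_1,x)h_+(y,z_0)\ge\cos2\tau_a\cos2\tau_b
\ge\cos2(\tau_a+\tau_b)\ge\cos2\tau .
\]
If $\phi$ is nondecreasing and $S,\Phi\le\pi$, both sines in
eq.~(\ref{identity}) are nonnegative. Therefore
\begin{equation}
0\le I\cos2\tau\le P_--P_+\le I\qquad
(\phi'\ge0,\quad S,\Phi\le\pi,\quad\tau\le\pi/4).
\label{sign}
\end{equation}
{\it Under these conditions the hemisphere in which $\phi$ decreases outward
always converts at least as much as the other, however the strength and the
twist are distributed along the path.}

The constant $\pi/4$ cannot be raised. To see this, take three thin layers at
$s=0,\pi/2,\pi$ with $\phi=0,0,\pi/2$. Let the first have $\int g\,dz=\tau_a$
slightly above $\pi/4$, and let the other two be weak. Only the pair formed
by the last two layers contributes to eq.~(\ref{identity}), and it carries
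the negative factor $h_+\simeq\cos2\tau_a$.

The model of KKT has $S\simeq2.8$ and $\Phi<\pi$, with $\phi$ decreasing in
the north. Eq.~(\ref{sign}) thus proves their September deficit for weak
fields. They also saw the tendency reverse in strong fields. By
eq.~(\ref{identity}) this can happen only when the flip probability exceeds
one half on some part of the path.

We turn to the size of the asymmetry, and no longer require $\phi$ to be
monotonic. Suppose that $S,\Phi>0$ and $S+\Phi<\pi$. Shift $s$ and $\phi$ by
constants so that $|s|\le S/2$ and $|\phi|\le\Phi/2$. In
\begin{equation}
e^{is}=\frac{\sin(S/2+s)}{\sin S}\,e^{iS/2}
+\frac{\sin(S/2-s)}{\sin S}\,e^{-iS/2}
\end{equation}
both coefficients are nonnegative, and there is a similar formula for
$e^{\pm i\phi}$. Multiplying the two and integrating with the weight $g$, we
get
\begin{equation}
A_\pm=\sum_{a,c=\pm1}n_{ac}\,e^{i(aS\pm c\Phi)/2},\qquad n_{ac}\ge0,
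\end{equation}
with the same four numbers $n_{ac}$ in both seasons. Put
$\sigma=(S+\Phi)/2$, $\delta=(S-\Phi)/2$ and $n=n_{++}+n_{--}$. Direct
evaluation gives
\begin{align*}
I&=4(n_{++}n_{--}-n_{+-}n_{-+})\sin S\sin\Phi\le n^2\sin S\sin\Phi,\\
{\rm Re}\,A_+&=n\cos\sigma+(n_{+-}+n_{-+})\cos\delta\ge n\cos\sigma .
\end{align*}
It follows that
\begin{equation}
\frac{|A_-|^2}{|A_+|^2}\le1+\frac{\sin S\sin\Phi}{\cos^2\sigma}
=\frac{\cos^2\delta}{\cos^2\sigma}.
\label{ratio}
\end{equation}
The replacement $\phi\to-\phi$ gives the same bound for the inverse ratio.
The two combine into
\begin{equation}
\frac{\big||A_-|-|A_+|\big|}{|A_-|+|A_+|}\le\tan\frac S2\,\tan\frac\Phi2 .
\label{sharp}
\end{equation}
Equality is approached by two thin layers of equal weight, at
$(s,\phi)=\pm(S/2,\Phi/2)$, so the bound is sharp. By eq.~(\ref{born}),
$|A_\pm|$ equals $\sqrt{P_\pm}$ to within $\tau^3/6$. Since $S$ is known from
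the solar model, {\it the seasonal ratio of small conversion probabilities
gives a lower bound on the twist angle, in which neither the magnetic moment
nor the strength or shape of the field appears.}

Finally, $|s\pm\phi|\le\sigma$ implies
\begin{equation}
\tau\cos\sigma\le|A_\pm|\le\tau ,
\label{size}
\end{equation}
where the upper bound holds for any $S$ and $\Phi$.

\sect{5. ESTIMATES OF THE FLUX\\ AND OF ITS SEASONAL VARIATION}

All numbers below come from closed formulas. We take
$|U_{ei}|^2=(0.678,\,0.300,\,0.022)$ and
$|\Delta m^2_{31}|=2.5\times10^{-3}\,{\rm eV}^2$ [2]. At 10 MeV,
$\Delta=3.75\times10^{-12}$ eV. The convective zone is described by the
adiabatic polytrope $V\propto(R_\odot/z-1)^{3/2}$. For its base we use the
standard values $z_0=0.713R_\odot$ and $\rho=0.187\,{\rm g/cm^3}$, with a
hydrogen fraction $0.74$ [20]. Then $r_n=0.149$ and
$V_b=1.24\times10^{-14}\,{\rm eV}=43.8/R_\odot$. With
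$\cos^2\alpha=z_0/R_\odot$, the column depth of the whole zone is
\begin{equation}
T=\frac{2V_bR_\odot}{\tan^3\alpha}
\Big(\tan\alpha-\frac32\alpha+\frac14\sin2\alpha\Big)=4.31 .
\end{equation}
The matter phases are therefore
\begin{equation}
(S_1,S_2)=(5.20,\ 1.94)\ \ \mbox{(Majorana)},\qquad
(2.60,\ 0.97)\ \ \mbox{(Dirac)}.
\end{equation}
The $^8$B neutrinos reach the zone mostly as $\nu_2$ [21], and we take the
fractions $f_1=0.08$ and $f_2=0.90$ near 10 MeV. For the dominant component
$S_2$ is well below $\pi$ in both cases, as sec.~4 requires.

Let us begin with Majorana neutrinos, working to leading order in $1/\Delta$.
The mass eigenstates arrive at the earth incoherently, so that
\begin{equation}
P(\nu_e\to\bar\nu_e)=\omega_1|A_1|^2+\omega_2|A_2|^2,\qquad
\omega_i=f_i|U_{ei}|^2,
\label{flux}
\end{equation}
with $\omega_1=0.054$ and $\omega_2=0.27$. In terms of the column average
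$\bar B=T^{-1}\int B\,dt$, both amplitudes have
\begin{equation}
\tau=6.0\times10^{-5}Z,\qquad
Z=\frac{\mu_{12}\bar B}{10^{-11}\mu_B\,{\rm kG}}\;\frac{E}{10\,{\rm MeV}}.
\end{equation}
For a field of fixed direction and any smooth profile, eq.~(\ref{size}) gives
\begin{equation}
3.1\times10^{-10}Z^2\le P(\nu_e\to\bar\nu_e)\le1.2\times10^{-9}Z^2 .
\label{window}
\end{equation}
The upper limit holds for any twist as well. The coefficient is about three
to ten times that of eq.~(\ref{core}). The probability also grows like $E^2$,
apart from the slow change of $f_i$, whereas eq.~(\ref{core}) is flat.

Applied at $E=10$ MeV, the KamLAND limit corresponds to
$\mu_{12}\bar B\lesssim3.4\times10^{-9}\mu_B\,$kG for an untwisted field.
This may be compared with $5\times10^{-9}\mu_B\,$kG for the core [11]. It is
only an estimate, since the published limit assumes an undistorted spectrum
and is an average over time.

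The total flux contains $\nu_1$, for which $S_1>\pi$, so the results of
sec.~4 need a short supplement. In the seasonal difference of
eq.~(\ref{flux}), the first sine in $I$ is replaced by
\[
\omega_2\sin\kappa_2u+\omega_1\sin\kappa_1u,\qquad 0\le u=t(x)-t(y)\le T .
\]
The second term is negative only for $u>2.60$. There
$\sin\kappa_2u>0.9$, while $\omega_1/\omega_2=0.2$. The sum is thus
nonnegative, and the sign rule holds for the total $\bar\nu_e$ flux.

For the size of the difference, note that two independent points drawn from
one distribution on an interval of length $\Phi$ are on average at most
$\Phi/2$ apart. Hence
$|I_1|\le4\iint_{y<x}g(x)g(y)|\phi(x)-\phi(y)|\le\tau^2\Phi$. We combine this
with eqs.~(\ref{ratio}) and (\ref{size}) for $\nu_2$. The ratio ${\cal R}$ of
the larger to the smaller seasonal probability then obeys
\begin{equation}
{\cal R}-1\le\frac{\sin S_2\sin\Phi+0.2\,\Phi}{\cos^2[(S_2+\Phi)/2]}
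\qquad(\Phi<\pi-S_2).
\end{equation}
A ratio ${\cal R}=2$, for instance, would require the field to turn by more
than $0.2$ rad, or $11^\circ$.

As an example, consider
\begin{equation}
B=B_0\sin(\pi t/T),\qquad\phi=\Phi\,t/T ,
\label{model}
\end{equation}
for which $\bar B=2B_0/\pi$. The integral (\ref{fourier}) is elementary:
\begin{equation}
|A_{i\pm}|=\tau\,|F(S_i\pm\Phi)|,\qquad
F(\zeta)=\frac{\pi^2\cos(\zeta/2)}{\pi^2-\zeta^2}.
\label{F}
\end{equation}
With the handedness assumed by KKT, the probabilities in units of
$10^{-10}Z^2$ are as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
$\Phi$ (rad)&September&March&${\cal R}$\\ \hline
0&8.6&8.6&1\\
1&10.1&6.6&1.5\\
2&10.9&4.6&2.4\\ \hline
\end{tabular}
\end{center}

Let us check the error for this example at 10 MeV, with $\Phi\le2$ and
$\mu_{12}B_0\le3\times10^{-9}\mu_B\,$kG. We have $k=0$,
$\beta=\mu_{12}B_0/\Delta<4.7\times10^{-3}$,
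$q\le\beta\mu_{12}B_0(z_1-z_0)<0.083$ and $\epsilon<0.01$. Moreover
\[
\gamma\le\beta\Big(\frac4\pi\|w\|T+2+\frac{2\Phi}\pi\Big)<8.4\beta .
\]
Eq.~(\ref{EM}) then gives ${\cal E}_M<0.27\beta$, which falls to $0.17\beta$
for weak fields, and eq.~(\ref{off}) gives $|J_{12}|<0.06\beta$. At $\Phi=2$
the two seasonal amplitudes for $\nu_2$ are $2.47\beta$ and $1.68\beta$. Both
the conversion and its asymmetry therefore exceed the largest possible error,
and are properties of the full equation (\ref{full}).

For Dirac neutrinos the signal is a loss of active flux. It is independent of
energy and is not suppressed by $1/\Delta$. For $\nu_2$ we have
\begin{equation}
\tau=0.29\;\frac{\mu_{22}}{10^{-12}\mu_B}\;
\frac{\int B\,dz}{100\,{\rm kG}\times10^5\,{\rm km}} .
\end{equation}
If $B\propto V\sin(\pi t/T)$, with $\phi$ as in eq.~(\ref{model}), then
eq.~(\ref{F}) applies again. It gives $I=0.17\tau^2$ for $\Phi=1$ and
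$I=0.30\tau^2$ for $\Phi=2$. At $\tau=0.29$, eq.~(\ref{sign}) places the
September--March difference at $(1.2\mbox{--}1.4)\%$ and
$(2.1\mbox{--}2.5)\%$ of the $\nu_2$ flux, respectively. When $\mu_{22}$ is
the only moment, eq.~(\ref{ED}) gives ${\cal E}_D<0.003$ at 10 MeV, which
changes each probability by less than $0.002$.

\sect{6. SUMMARY AND DISCUSSION}

We have shown that the seasonal oscillation due to twisting fields persists
for three massive and mixed neutrinos. It takes place within each mass
eigenstate, with the parameters (\ref{dirac}) or (\ref{majorana}) and the
errors (\ref{ED}) or (\ref{EM}). For Majorana neutrinos, a smooth field in
the convective zone produces antineutrinos more efficiently at 10 MeV than an
equal field in the core. Within the ranges stated in sec.~4, the sign of the
seasonal difference gives the handedness of the twist, and its size bounds
the twist angle from below.

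These results concern the smooth part of the convective field. Structure on
the scale $1/\Delta\simeq50$ km drives transitions between different masses
[14,15], and a field in the core makes its own contribution [11]. The results
on the asymmetry also assume mirror symmetry of the hemispheres. Since they
can be written as linear inequalities between the two seasonal probabilities,
they survive an average over the production region or over time, provided
that their conditions hold on each pair of paths. We have not treated the
azimuthal asymmetry of recoil electrons, which KKT also discussed.

The prospects for observation depend on the limits on the moments. Scattering
of solar neutrinos gives $\mu<6.4\times10^{-12}\mu_B$ [22], and red giants
give $\mu<1.5\times10^{-12}\mu_B$ [23]. Dirac moments are constrained
separately by supernovae [17]. Even for $\mu_{12}=6\times10^{-12}\mu_B$ and
$\bar B=100$ kG, eq.~(\ref{window}) allows only
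$P\simeq4\times10^{-6}$. This is below the sensitivity of about $10^{-5}$
projected for Jinping [12], so the Majorana signal needs a further gain in
sensitivity. The Dirac signal is closer. Super-Kamiokande measures the
eccentricity of the earth's orbit as $(1.53\pm0.35)\%$ [6], and this error
corresponds to $1.4\%$ in the peak-to-peak annual variation of the flux. That
is the size of the effect found above for $\mu_{22}=10^{-12}\mu_B$, although
the field assumed there is an optimistic one at a latitude of $7^\circ$.

\sect{REFERENCES}
\begin{description}
\item{[1]} L. Wolfenstein, Phys. Rev. {\bf D17}, 2369 (1978); S.P. Mikheyev
and A.Yu. Smirnov, Sov. J. Nucl. Phys. {\bf 42}, 913 (1985).
\item{[2]} I. Esteban {\it et al.}, JHEP {\bf 12}, 216 (2024).
\item{[3]} A. Cisneros, Astrophys. Space Sci. {\bf 10}, 87 (1971); L.B. Okun,
M.B. Voloshin and M.I. Vysotsky, Sov. Phys. JETP {\bf 64}, 446 (1986).
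\item{[4]} C.S. Lim and W.J. Marciano, Phys. Rev. {\bf D37}, 1368 (1988);
E.Kh. Akhmedov, Phys. Lett. {\bf B213}, 64 (1988).
\item{[5]} S. Abe {\it et al.} (KamLAND), Astrophys. J. {\bf 925}, 14 (2022).
\item{[6]} K. Abe {\it et al.} (Super-Kamiokande), Phys. Rev. Lett.
{\bf 132}, 241803 (2024), arXiv:2311.01159.
\item{[7]} J. Vidal and J. Wudka, Phys. Lett. {\bf B249}, 473 (1990);
C. Aneziris and J. Schechter, Int. J. Mod. Phys. {\bf A6}, 2375 (1991).
\item{[8]} A.Yu. Smirnov, Phys. Lett. {\bf B260}, 161 (1991).
\item{[9]} T. Kubota, T. Kurimoto and E. Takasugi, arXiv:hep-ph/9307292;
T. Kubota, T. Kurimoto, M. Ogura and E. Takasugi, Phys. Lett. {\bf B292},
195 (1992).
\item{[10]} E.Kh. Akhmedov and J. Pulido, Phys. Lett. {\bf B553}, 7 (2003),
arXiv:hep-ph/0209192.
\item{[11]} E. Akhmedov and P. Mart\'{\i}nez-Mirav\'e, JHEP {\bf 10}, 144
(2022), arXiv:2207.04516.
\item{[12]} P. Bakhti, S. Jana, C.-F. Kong, S. Shin and S. Yun,
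arXiv:2609.14446.
\item{[13]} S. Joshi and S.R. Jain, arXiv:1906.09475.
\item{[14]} O.G. Miranda, T.I. Rashba, A.I. Rez and J.W.F. Valle, Phys. Rev.
Lett. {\bf 93}, 051304 (2004); arXiv:hep-ph/0405107.
\item{[15]} A. Friedland, arXiv:hep-ph/0505165.
\item{[16]} E.Kh. Akhmedov, S.T. Petcov and A.Yu. Smirnov, Phys. Rev.
{\bf D48}, 2167 (1993), arXiv:hep-ph/9301211.
\item{[17]} D.F.G. Fiorillo, M. La Rosa, F. Testagrossa and E. Vitagliano,
arXiv:2611.21729.
\item{[18]} J.R. Schrieffer and P.A. Wolff, Phys. Rev. {\bf 149}, 491 (1966);
D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum {\bf 6}, 737
(2022).
\item{[19]} E.Kh. Akhmedov, arXiv:hep-ph/9205244, sec.~3.
\item{[20]} J.N. Bahcall, M.H. Pinsonneault and S. Basu, Astrophys. J.
{\bf 555}, 990 (2001).
\item{[21]} H. Nunokawa, S. Parke and R. Zukanovich Funchal, Phys. Rev.
{\bf D74}, 013006 (2006).
\item{[22]} E. Aprile {\it et al.} (XENON), Phys. Rev. Lett. {\bf 129},
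161805 (2022).
\item{[23]} F. Capozzi and G. Raffelt, Phys. Rev. {\bf D102}, 083007 (2020).
\end{description}
\end{document}
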